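\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,float}
\floatstyle{ruled}
\newfloat{algorithm}{h}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Finding Self-determined Communities in Sparse Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic goal in the study of social networks is to find all overlapping
communities, with a guarantee that holds for every input. Balcan, Borgs,
Braverman, Chayes and Teng achieved this for dense communities, in which each
member is tied to a constant fraction of the others. We achieve it for
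communities that may be arbitrarily sparse, under a spectral condition on the
community alone.

We show that a set can be located as soon as it mixes faster than it leaks. In
any graph, one convex program yields rough approximations to all sets of a given
volume whose internal spectral gap exceeds their conductance, even if most of
their edges leave them. We then consider self-determined communities, where each
member has at least an $\alpha$ fraction of its ties in the community and each
outsider has at most a $\beta$ fraction. For every
$\rho<\rho^*=(\alpha-\beta)^2/(\alpha(1-\beta))$, we list in polynomial time all
such communities whose internal random walk has a bounded number of eigenvalues
above $\rho$. If only the top eigenvalue exceeds $\rho$, we obtain a local
algorithm that works from every seed.

For infinitely many values of the parameters we prove that both thresholds are
exact: just above them there can be superpolynomially many communities, no two of
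which overlap much. In contrast with our algorithm, finding even one community
then becomes as hard as finding a clique of logarithmic size.
\end{abstract}

\section{Introduction}

\noindent{\bf Sparse Communities~}
Balcan, Borgs, Braverman, Chayes and Teng~\cite{BBBCT} proposed to recognize a
community by the votes of its own members. Everyone has a limited number of votes,
and a set is \emph{self-determined} if its members give noticeably more votes to
each insider than to any outsider. They proved that there are only polynomially
many such sets and that all of them can be found efficiently, however they overlap.

Their communities are dense: a member of $S$ receives votes from $\Omega(|S|)$
other members, and the algorithms rely on this to sample $S$. In a social network,
a community may have a million members, each of whom knows a hundred others. The
suggestion in~\cite{BBBCT} is to first lift the network to a denser one, for
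instance by PageRank. This leaves open which communities of the original network
can be found.

Graph partitioning gives a partial answer. A sparse set $S$ can be approximated if
its conductance $\phi$, the fraction of its edges that leave it, is much smaller
than the spectral gap $\lambda$ of the graph it induces~\cite{MMV,ZLM,OZ}. But then
almost all edges of $S$ stay inside. A person who divides her ties among family,
colleagues and neighbors belongs to no such set. In this paper we handle communities
that are both sparse and leaky, in arbitrary undirected networks.

\smallskip
\noindent{\bf Mixing Versus Leaking~}
Our first result (Theorem~\ref{thm:rough}) is that the condition
\[
\lambda>\phi
\]
is enough. Given a volume $t$, we compute in polynomial time one set $T_u$ for each
vertex $u$. With $\delta=1-\phi/\lambda$, these sets have volume $O(t/\delta^2)$.
For \emph{every} $S$ of volume at most $t$ with these parameters, an $\Omega(\delta)$
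fraction of the seeds $u\in S$ have a set $T_u$ that contains an $\Omega(\delta)$
fraction of $S$. For constant $\lambda>\phi$ the sets can be enlarged, keeping volume
$O(t)$, to contain 99\% of $S$. The condition need only hold for some subgraph on
$S$, and nothing is assumed about the rest of the network. For example, the theorem
locates an $a$-regular Ramanujan graph, of any size, hidden in any graph of maximum
degree less than $a^{3/2}/2$.

The algorithm embeds the vertices as vectors and maximizes the sum of the
\emph{logarithms} of the inner products along the edges. We show that this one
embedding serves all sets at once: inside each set of volume at most $t$, the
average edge has inner product at least $1-\phi$.

\smallskip
\noindent{\bf Self-determined Communities in Sparse Networks~}
We next ask for the communities exactly. Suppose that every member of $S$ has at
least an $\alpha$ fraction of its ties in $S$, and every outsider has at most a
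$\beta$ fraction. There can be exponentially many such sets, as a disjoint union of
cliques shows, so some internal connectivity is needed. We say that $S$ is
$(\rho,r)$-\emph{cohesive} if the random walk inside $S$ has at most $r$ eigenvalues
above $\rho$. Expanders are cohesive, and so are the dense communities
of~\cite{BBBCT}. We prove (Theorem~\ref{thm:exact}) that for all constants
$\alpha>\beta$ and $r$, and all
\[
\rho<\rho^*:=\frac{(\alpha-\beta)^2}{\alpha(1-\beta)},
\]
there are only polynomially many cohesive self-determined communities, and that they
can be listed in deterministic polynomial time. For instance, if $\alpha=0.3$ and
$\beta=0.05$ then $\rho^*>0.21$, which admits any community that induces a
$100$-regular Ramanujan graph.

For $r=1$ we also give a local algorithm (Theorem~\ref{thm:local}). From any vertex
it finds all such communities of volume at most $t$ that contain the vertex, in time
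$t^{O(1)}$. It does not need a random seed, nor a majority of ties inside the
community.

\smallskip
\noindent{\bf Communities Above the Threshold~}
These conditions come from the problem and not from our algorithms. Let $N$ be the
total volume and let $q$ be a prime power. If $\phi=1-1/q$ and $\lambda$ is allowed
to be slightly smaller than $\phi$, then any list of rough approximations may need
$N^{\Omega(\log N)}$ sets. If $\beta>0$ and $(1-\beta)/(\alpha-\beta)=q$, then for
every $\rho>\rho^*$ there can be $N^{\Omega(\log N)}$ communities that are
$(\rho,2)$-cohesive (Theorem~\ref{thm:count}). For $\alpha$ just below $1/q$, small
$\beta$ and $r=1$, we have $\rho^*\approx1/q$, and for every $\rho>1/q$ finding a
single community is as hard as finding a logarithmic-size clique in an arbitrary graph
(Theorem~\ref{thm:hard}).

We do not prove superpolynomial lower bounds at the threshold for the remaining
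parameter values. There we show only that the guarantee of Theorem~\ref{thm:rough}
must vanish as $\lambda$ approaches $\phi$. Also, unlike~\cite{BBBCT}, we require
symmetric affinities, and our local algorithm is not nearly linear. The exponents in
Theorems~\ref{thm:exact} and~\ref{thm:local} depend on the parameters.

\smallskip
\noindent{\bf Related Work~}
Dense overlapping clusters were introduced by Mishra, Schreiber, Stanton and
Tarjan~\cite{MSST}. Without a limit on votes, they can be listed in quasi-polynomial
time~\cite{AGSS}, and Rubinstein~\cite{Rub} proved a nearly matching conditional lower
bound. Arora, Ge, Sachdeva and Schoenebeck~\cite{AGSS} also treat sparser communities
with random edges, whose degrees grow polynomially with their size.

For worst-case sparse graphs, Zhu, Lattanzi and Mirrokni~\cite{ZLM} and Orecchia and
Zhu~\cite{OZ} give fast local algorithms when $1/\phi$ exceeds the internal mixing
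time by a constant factor. In spectral terms this asks for
$\lambda=\Omega(\phi\log\vol(S))$. Makarychev, Makarychev and
Vijayaraghavan~\cite{MMV} find a set of conductance $O(\phi)$ when $\lambda/\phi$ is a
sufficiently large constant. Oveis Gharan and Rezaei~\cite{OR} approximate the largest
induced expander. The number of large eigenvalues of the \emph{whole} graph governs
the algorithms of~\cite{ABS,BRS}, and Ghoshal and Louis~\cite{GL} allow a small
fraction of the vertices to be outliers. In our setting the community may be a
vanishing fraction of an arbitrary graph.

Several of our ideas have precedents. Semidefinite programs whose optimum is good on
a hidden set appear in~\cite{KMM,MMV}, with a loss of a constant factor, and they are
the closest relatives of Lemma~\ref{lem:nash}. The logarithmic objective is the Nash
welfare, which is known to protect every coalition in fair allocation~\cite{FGM}.
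Passing from correlation along edges to global correlation is the method
of~\cite{AKKSTV,BRS}, and comparing two independent solutions is used in~\cite{BBKSS}.
Our lower bound combines the low-rank construction of Golowich~\cite{Gol} with the
consistency test behind the 2-to-2 games theorem (see~\cite{BKS}). We give a
self-contained analysis of the walk that we need. Auxiliary vertices that veto a
community are used in~\cite{Rub}.

\section{Preliminaries and Notation}

A \emph{network} consists of a vertex set $V$, a symmetric matrix $A$ of nonnegative
integer weights (loops are allowed), and positive integer \emph{budgets}
$d_u\ge\sum_vA_{uv}$. In an ordinary graph $d_u$ is the degree. A larger budget means
that some votes are not cast. We write $A(u,S)=\sum_{v\in S}A_{uv}$,
$\vol(S)=\sum_{u\in S}d_u$, $N=\vol(V)$, $D=\diag(d)$ and $\|x\|^2=\sum_ud_ux_u^2$.
Sums over $u,v$ range over ordered pairs. The parameters are rational, with
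$0\le\beta<\alpha\le1$ and $0\le\rho<1$.

\begin{definition}
A nonempty set $S\subseteq V$ is an \emph{$(\alpha,\beta)$-self-determined community},
or simply an $(\alpha,\beta)$-community, if
\begin{enumerate}
\item[(1)] $A(u,S)\ge\alpha d_u$ for all $u\in S$, and
\item[(2)] $A(u,S)\le\beta d_u$ for all $u\notin S$.
\end{enumerate}
\end{definition}

A \emph{subgraph on $S$} is a nonzero symmetric matrix $H$ with $0\le H_{uv}\le A_{uv}$
that vanishes outside $S\times S$. It has degrees $h_u=\sum_vH_{uv}$, weight
$w(H)=\sum_uh_u$, and stationary distribution $\nu_H=h/w(H)$. Its random walk moves
from $u$ to $v$ with probability $H_{uv}/h_u$, on the vertices with $h_u>0$. We measure
fractions of $S$ by $\nu_H$.

\begin{definition}
A subgraph is \emph{$(\rho,r)$-cohesive} if its random walk has at most $r$ eigenvalues
greater than $\rho$, counted with multiplicity. A set $S$ is $(\rho,r)$-cohesive if the
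induced subgraph $A[S]$ is.
\end{definition}

A $(\rho,1)$-cohesive subgraph satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
H\preceq\rho\,\diag(h)+(1-\rho)\,hh^T/w(H).
\end{equation}
In the language of the introduction, $\lambda=1-\rho$ and $\phi=1-w(A[S])/\vol(S)$.
Throughout we set
\[
\gamma=\alpha-\beta,\qquad \tau=\frac{\gamma}{1-\beta},\qquad
\rho^*=\frac{\tau\gamma}{\alpha}.
\]
Note that $0<\rho^*\le\tau\le\alpha$, with equalities in the last two places when
$\beta=0$.

To compare with~\cite{BBBCT}, fix a size $t$ and suppose that each vertex votes for at
most $\theta t$ others, and that votes are symmetric. With $d_u=\theta t$, a
$(\theta,\alpha,\beta)$-self-determined community of size $t$ in their sense is an
$(\alpha/\theta,\beta/\theta)$-community in ours. Its internal walk $Q$ has entries at
most $1/(\alpha t)$, so $\tr\,Q^2\le1/\alpha$, and it is
$(\rho,1/(\alpha\rho^2))$-cohesive for every $\rho>0$. Thus
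Theorem~\ref{thm:exact} includes their polynomial bound for symmetric votes, with a
worse exponent.

\section{Finding Rough Approximations}

In this section we compute one embedding that is good for all sets of volume at most a
given integer $t\ge1$. Consider the convex program
\begin{equation}\label{eq:nash}
\text{maximize }\ \Phi(C)=\sum_{u,v:\,A_{uv}>0}A_{uv}\ln C_{uv}
\quad\text{subject to}\quad 0\preceq C\preceq tD^{-1},\ \ C_{uu}\le1\ \text{ for all }u.
\end{equation}
The matrix $C$ is the Gram matrix of vectors of length at most one. The upper bound on
$C$ prevents much more than volume $t$ from pointing in one direction. A feasible point
within $\xi$ of the optimum can be found in time polynomial in $N$ and $\log(1/\xi)$
(see Appendix~\ref{app}). We start by showing that no set is poorly served by such a
point, since its members could otherwise move together into a new direction.

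\begin{lemma}\label{lem:nash}
Let $C$ be feasible for~\eqref{eq:nash} and within $\xi>0$ of the optimum. For every $S$
with $\vol(S)\le t$ and every subgraph $H$ on $S$,
\[
\bar C:=\frac1{w(H)}\sum_{u,v}H_{uv}C_{uv}\ \ge\ \frac{w(H)}{\vol(S)}-2\sqrt\xi .
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sqrt\xi$ and $s=\sigma/(1+\sigma)$. Let $B$ be diagonal, with entries
$\sqrt{1-s}$ on $S$ and $1$ elsewhere, and put $C'=BCB+s\one_S\one_S^T$. This matrix is
positive semidefinite and has diagonal at most $1$. By Cauchy--Schwarz,
\[
x^TC'x\le t\sum_uB_{uu}^2\frac{x_u^2}{d_u}+s\,\vol(S)\sum_{u\in S}\frac{x_u^2}{d_u}
\le t\sum_u\frac{x_u^2}{d_u}
\]
for all $x$, so $C'$ is feasible. The ratio $C'_{uv}/C_{uv}$ is $(1-s)(1+\sigma/C_{uv})$ on
edges inside $S$, is $\sqrt{1-s}$ on edges leaving $S$, and is $1$ on other edges. Hence
\[
\xi\ge\Phi(C')-\Phi(C)=\sum_{u,v\in S}A_{uv}\ln\Big(1+\frac{\sigma}{C_{uv}}\Big)
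-\ln(1+\sigma)\sum_{u\in S}A(u,V).
\]
The terms of the first sum are nonnegative, so we may replace $A$ by $H$ there. For $c>0$
we have $\ln(1+\sigma/c)\ge\sigma/(c+\sigma)$, and the right side is convex in $c$.
Jensen's inequality and $\vol(S)\ge1$ give
\[
w(H)\,\frac{\sigma}{\bar C+\sigma}\le(\sigma+\xi)\vol(S).
\]
As $w(H)\le\vol(S)$, it follows that $\bar C\ge w(H)/\vol(S)-\xi/\sigma-\sigma$.
\end{proof}

\begin{algorithm}
\caption{Rough approximations from one embedding}\label{alg:rough}
{\bf Input:} A network, a volume $t$, and parameters $\rho<\alpha$.
\begin{enumerate}
\item[$\bullet$] Set $\delta=(\alpha-\rho)/(1-\rho)$ and $\xi=(\alpha-\rho)^2/16$.
\item[$\bullet$] Find a feasible point $C$ of~\eqref{eq:nash} within $\xi$ of the optimum.
\end{enumerate}
{\bf Output:} The sets $T_u=\{v:C_{uv}\ge\delta/8\}$ for $u\in V$.
\end{algorithm}

\begin{theorem}\label{thm:rough}
Algorithm~\ref{alg:rough} runs in polynomial time, and each $T_u$ has volume at most
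$64t/\delta^2$. Let $S$ be any set of volume at most $t$, and let $H$ be any
$(\rho,1)$-cohesive subgraph on $S$ with $w(H)\ge\alpha\vol(S)$. Then
\[
\Pr_{u\sim\nu_H}\big[\nu_H(T_u)\ge\delta/8\big]\ge\delta/4 .
\]
Moreover, for every $\ve>0$ the sets can be enlarged in polynomial time, independently of
$H$, to volume at most $Lt$ with $L=L(\alpha,\rho,\ve)$, so that the same holds with
$1-\ve$ in place of $\delta/8$.
\end{theorem}

\begin{proof}
From $0\preceq C\preceq tD^{-1}$ we get $CDC\preceq tC$. Thus $\sum_vd_vC_{uv}^2\le t$ for
each $u$, which bounds $\vol(T_u)$. Write $\nu=\nu_H$. By Lemma~\ref{lem:nash}, and by
taking the inner product of~\eqref{eq:poincare} with $C$,
\[
\alpha-\frac{\alpha-\rho}{2}\le\bar C\le\rho+(1-\rho)\,\E_{u,v\sim\nu}[C_{uv}],
\]
where $u$ and $v$ are independent. So $\E_{u,v}[C_{uv}]\ge\delta/2$. All entries of $C$ are at
most $1$. Hence $\E_v[C_{uv}]\ge\delta/4$ with probability at least $\delta/4$ over $u$, and
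each such $u$ has $\nu(T_u)\ge\delta/8$.

For the last claim let $\eta=(\alpha-\rho)\ve/16$. Repeat the following step
$\lceil1/\eta\rceil$ times on each set $T=T_u$: add all $v$ with $A(v,T)\ge\alpha\eta d_v$.
A step multiplies the volume by at most $1+1/(\alpha\eta)$. If
$\delta/8\le\nu(T)\le1-\ve$, then~\eqref{eq:poincare} shows that the $H$-weight between $T$
and $S\setminus T$ is at least
\[
(1-\rho)\,\nu(T)(1-\nu(T))\,w(H)\ge2\eta\,w(H).
\]
Vertices that are not added account for at most $\alpha\eta\vol(S)\le\eta\,w(H)$ of this
weight. Therefore the step increases $\nu(T)$ by at least $\eta$.
\end{proof}

\noindent{\bf Note:~}
The theorem also applies to two-prover games. Take a satisfiable 2-CSP in which each label is
compatible with at most $k$ labels across each constraint. Suppose that the constraint graph is
regular with second eigenvalue at most $\rho<1/k$. In the graph of compatible labels, give each
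vertex a budget of $k$ times the degree. A solution then carries a copy of the constraint graph,
with $\alpha=1/k$. For $\ve=1/8$, some $T_u$ gives three quarters of the variables a list of at
most $8L$ labels that contains the correct one. Random labels from the lists satisfy a
$1/(128L^2)$ fraction of the constraints in expectation, whatever the size of the alphabet.

\section{Finding Self-determined Communities}

We now list the communities exactly. In this section $\alpha,\beta$ and $\rho<\rho^*$ are
constants, and ``community'' means a $(\rho,r)$-cohesive $(\alpha,\beta)$-community. Set
\[
c=(\rho^*-\rho)\alpha\tau,\qquad \ve=c/200 .
\]
The idea is easiest to see for $\beta=0$. Suppose that $S$ and $S'$ are drawn independently from a
family of communities that is spread evenly over the network. A random neighbor of a common vertex
lies in both sets with probability at least $\alpha^2$. So $S\cap S'$ keeps about an $\alpha$
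fraction of its edges within $S$, and it must correlate with the few large eigenvectors of $S$. We
first prove an inequality of this kind for all $\beta$, using only second moments. We then use it to
halve our distance to an unknown community.

\subsection{Votes and Covariances}

Let $M$ be a symmetric matrix indexed by $V$. Write
\[
p_u=M_{uu},\qquad \bar p_u=1-p_u,\qquad \bar M_{uv}=1-p_u-p_v+M_{uv},\qquad \Sigma=M-pp^T.
\]
We call $M$ a \emph{moment matrix} if $\Sigma\succeq0$ and, for all $u,v$, the four numbers $M_{uv}$,
$p_u-M_{uv}$, $p_v-M_{uv}$ and $\bar M_{uv}$ are nonnegative. Moment matrices form a convex set that
contains every $\one_S\one_S^T$. Each one defines a linear functional $\E_M$ on quadratic polynomials
by $\E_M[1]=1$, $\E_M[x_u]=p_u$ and $\E_M[x_ux_v]=M_{uv}$. We say that $M$ \emph{satisfies} an
inequality $F(x)\ge0$ if $\E_M[F]\ge0$. Let $\Var(M)=\sum_ud_up_u\bar p_u$.

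The indicator vector of a community satisfies, for every $u$,
\begin{equation}\label{eq:votes}
x_u\Big(\sum_vA_{uv}x_v-\alpha d_u\Big)\ge0,\qquad
(1-x_u)\Big(\beta d_u-\sum_vA_{uv}x_v\Big)\ge0 .
\end{equation}
Call a matrix $K$ \emph{admissible} if it is positive semidefinite with diagonal at most $1$, and let
\[
\Lambda_K(x)=\sum_{u,v}A_{uv}x_ux_v\,(K_{uv}-\rho K_{uu}).
\]
This measures how much $K$ correlates along the edges of the set $x$, beyond the level $\rho$. The next
lemma is the source of the threshold $\rho^*$.

\begin{lemma}\label{lem:key}
If a moment matrix $M$ satisfies~\eqref{eq:votes}, then there is an admissible $K$ with
\[
\E_M[\Lambda_K]\ge c\,\Var(M)\qquad\text{and}\qquad |K_{uv}|\le|\Sigma_{uv}|/\sqrt{p_up_v},
\]
and with $K_{uv}=0$ whenever $p_up_v=0$.
\end{lemma}

\begin{proof}
Let $\hat p_u=\min(p_u,2\tau)$ and $\check p_u=2p_u-\hat p_u$. For $p_up_v>0$ put
\[
K_{uv}=\frac{\sqrt{\hat p_u\hat p_v}}{p_up_v}\,\Sigma_{uv}.
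\]
Then $K\succeq0$, the bound on $|K_{uv}|$ holds, $K_{uu}\le\bar p_u$, and
$p_uK_{uu}=\hat p_u\bar p_u$. We claim that for all $u,v$,
\begin{equation}\label{eq:edge}
M_{uv}K_{uv}\ \ge\ 2\tau\Sigma_{uv}-\tau^2\bar M_{uv}\,\frac{\check p_u+\check p_v}{2}.
\end{equation}
If $p_up_v=0$ then $\Sigma_{uv}=0$ and this is clear. Otherwise let $h=\sqrt{\hat p_u\hat p_v}\le2\tau$ and
$\kappa=hM_{uv}/(p_up_v)$, so that the left side is $\kappa\Sigma_{uv}$. If $\Sigma_{uv}\le0$ then
$\kappa\le h\le2\tau$ and~\eqref{eq:edge} holds. It also holds if $\Sigma_{uv}>0$ and $\kappa\ge2\tau$. In the
remaining case $\Sigma_{uv}>0$ and $h<\kappa<2\tau$. Since
\[
\Sigma_{uv}=M_{uv}\bar M_{uv}-(p_u-M_{uv})(p_v-M_{uv})\le M_{uv}\bar M_{uv},
\]
we have
\[
(2\tau-\kappa)\Sigma_{uv}\le(2\tau-\kappa)\,\kappa\,\frac{p_up_v}{h}\,\bar M_{uv}
\le\tau^2\,\frac{p_up_v}{h}\,\bar M_{uv}.
\]
It remains to check that $p_up_v/h\le(\check p_u+\check p_v)/2$. Because $h<2\tau$, we may assume $p_u<2\tau$.
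If $p_v\le2\tau$, this is the inequality of the arithmetic and geometric means. If $p_v>2\tau$, write
$p_u=2\tau b^2$ with $0<b<1$. Then
\[
\frac{\check p_u+\check p_v}{2}-\frac{p_up_v}{h}=\tau b^2+p_v-\tau-bp_v=(1-b)\big(p_v-\tau(1+b)\big)\ge0 .
\]
This proves~\eqref{eq:edge}.

Now let $y_u=\sum_vA_{uv}M_{uv}$ and $o_u=\sum_vA_{uv}(p_v-M_{uv})$. By~\eqref{eq:votes}, the slacks
\[
s_u=y_u-\alpha d_up_u,\qquad s'_u=\beta d_u\bar p_u-o_u
\]
are nonnegative. We have $\sum_vA_{uv}\Sigma_{uv}=\bar p_uy_u-p_uo_u$ and
$\sum_vA_{uv}\bar M_{uv}\le d_u\bar p_u-o_u$. Summing~\eqref{eq:edge} with the symmetric weights $A_{uv}$ gives
\begin{align*}
\sum_{u,v}A_{uv}M_{uv}K_{uv}-\rho^*\sum_uy_uK_{uu}
&\ge\sum_u\Big[2\tau(\bar p_uy_u-p_uo_u)-\tau^2\check p_u(d_u\bar p_u-o_u)-\rho^*y_uK_{uu}\Big]\\
&=\sum_u\Big[(2\tau\bar p_u-\rho^*K_{uu})\,s_u+(2\tau p_u-\tau^2\check p_u)\,s'_u\Big].
\end{align*}
In the last step the term free of slacks is
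$d_u\bar p_u[2\tau\gamma p_u-\tau^2(1-\beta)\check p_u-\rho^*\alpha\hat p_u]$. It vanishes because
$\tau^2(1-\beta)=\rho^*\alpha=\tau\gamma$ and $\check p_u+\hat p_u=2p_u$. The coefficients of $s_u$ and $s'_u$ lie
in $[0,2]$, since $\rho^*\le\tau\le1$, $K_{uu}\le\bar p_u$ and $\check p_u\le2p_u$. So the sum is nonnegative.
Finally, $\hat p_u\ge\tau p_u$, and therefore
\[
\E_M[\Lambda_K]\ge(\rho^*-\rho)\sum_uy_uK_{uu}\ge(\rho^*-\rho)\,\alpha\sum_ud_u\hat p_u\bar p_u\ge c\,\Var(M).
\qedhere
\]
\end{proof}

Cohesion bounds $\Lambda_K$ from above. A \emph{scale} is a number $R=N/2^j\ge1$ with $j\ge0$ an integer.

\begin{lemma}\label{lem:cohesion}
Let $x=\one_S$ for a community $S$. For every scale $R$ and every admissible $K$,
\begin{equation}\label{eq:general}
\Lambda_K(x)\le\ve R+\frac{r}{4\ve R}\sum_{u,v}d_ud_vx_ux_vK_{uv}^2 .
\end{equation}
Moreover, at all but at most $2r/\ve^2$ scales $R$, every admissible $K$ satisfies
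\begin{equation}\label{eq:quiet}
\Lambda_K(x)\le2\ve R+\frac{2\ve}{R}\sum_{u,v}d_ud_vx_ux_v|K_{uv}| .
\end{equation}
\end{lemma}

\begin{proof}
Index all matrices by $S$. Let $D_S\preceq D$ be the diagonal matrix of the internal degrees $A(u,S)$. Let $\Pi$
project onto the eigenvectors of $D_S^{-1/2}A[S]D_S^{-1/2}$ with eigenvalue above $\rho$. Then $\tr\,\Pi\le r$ and
$D_S^{-1/2}A[S]D_S^{-1/2}-\rho I\preceq\Pi$, so
\[
\Lambda_K(x)\le\big\langle\Pi,\ D_S^{1/2}KD_S^{1/2}\big\rangle .
\]
By Cauchy--Schwarz this is at most $(r\sum_{u,v\in S}d_ud_vK_{uv}^2)^{1/2}$, which implies~\eqref{eq:general}.

Let $B_R=\{u\in S:\Pi_{uu}>\ve d_u/R\}$. Summing a geometric series for each $u$, we get
\[
\sum_R\frac{\vol(B_R)}{R}\le\sum_{u\in S}d_u\cdot\frac{2\Pi_{uu}}{\ve d_u}\le\frac{2r}{\ve}.
\]
Hence $\vol(B_R)\le\ve R$ at all but at most $2r/\ve^2$ scales. At such a scale let $J$ be the coordinate
projection onto $B_R$. Then
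\[
\Pi\preceq2J\Pi J+2(I-J)\Pi(I-J)\preceq2J+2(I-J)\Pi(I-J).
\]
The first term contributes at most $2\vol(B_R)\le2\ve R$ to the inner product. For $u,v\notin B_R$ we have
$|\Pi_{uv}|\le\sqrt{\Pi_{uu}\Pi_{vv}}\le\ve\sqrt{d_ud_v}/R$. This gives~\eqref{eq:quiet}.
\end{proof}

We say that $S$ is \emph{quiet} at scale $R$ if~\eqref{eq:quiet} holds for all admissible $K$.

\subsection{Purification}

Fix a set $W$ and a scale $R$. A \emph{target} is a community $S$ with $\vol(S\triangle W)\le R$. We want to
replace $W$ by a set $W'$ with $\vol(S\triangle W')\le R/2$. It is enough to find $f\in[0,1]^V$ with
$\|\one_S-f\|^2\le R/8$, since we can then take $W'=\{u:f_u\ge1/2\}$.

Let $z_u=x_u$ for $u\notin W$ and $z_u=1-x_u$ for $u\in W$. Targets satisfy
\begin{equation}\label{eq:radius}
\sum_ud_uz_u\le R,\qquad\Big(\sum_ud_uz_u\Big)^2\le R^2 .
\end{equation}
For a moment matrix $M$ we write $\pi_u=\E_M[z_u]$. Note that $\E_M[z_uz_v]\ge0$ and
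$\E_M[z_uz_v]-\pi_u\pi_v=\pm\Sigma_{uv}$.

The next two lemmas run the ellipsoid method on the set of moment matrices. We write their proofs as if
inequalities could be tested exactly. Appendix~\ref{app} gives the separation oracles and accounts for the errors.
We first show that a quiet scale requires no guessing.

\begin{lemma}\label{lem:quiet}
Given $W$ and $R$, we can compute in polynomial time a single set $W'$ such that $\vol(S\triangle W')\le R/2$ for
every target $S$ that is quiet at scale $R$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the convex set of moment matrices that satisfy~\eqref{eq:votes} and~\eqref{eq:radius}, and that
satisfy~\eqref{eq:quiet} for every admissible $K$. It contains $\one_S\one_S^T$ for every quiet target.

Take $M\in\mathcal Q$ and its matrix $K$ from Lemma~\ref{lem:key}. Since $M_{uv}\le\sqrt{p_up_v}$,
\[
\sum_{u,v}d_ud_vM_{uv}|K_{uv}|\le\sum_{u,v}d_ud_v|\Sigma_{uv}|
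\le\sum_{u,v}d_ud_v\big(\E_M[z_uz_v]+\pi_u\pi_v\big)\le2R^2 .
\]
Thus $c\,\Var(M)\le\E_M[\Lambda_K]\le6\ve R$, that is, $\Var(M)\le0.03R$ throughout $\mathcal Q$.

Now find any $M\in\mathcal Q$, and let $p$ be its diagonal. (If there is none, there is no quiet target.) For a quiet
target $S$, the midpoint of $M$ and $\one_S\one_S^T$ lies in $\mathcal Q$ and has variance at least
$\|\one_S-p\|^2/4$. Hence $\|\one_S-p\|^2\le0.12R<R/8$.
\end{proof}

At the other scales we make progress by guessing one vertex at which $S$ differs from $W$.

\begin{lemma}\label{lem:branch}
Given $W$ and $R$, we can compute in time $N^{O(r^2)}$ a list of sets such that every target $S$ has
$\vol(S\triangle W')\le R/2$ for some $W'$ in the list.
\end{lemma}

\begin{proof}
Let $\eta=\ve^4/r^2$. We give a polynomial-time procedure that takes $f\in[0,1]^V$ and outputs a list of vectors in
$[0,1]^V$. For every target with $\|\one_S-f\|^2\ge R/8$, some vector $g$ in the list will \emph{improve} $S$, meaning
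that
\[
\|\one_S-g\|^2\le\|\one_S-f\|^2-\eta R .
\]
This suffices. Start from $f=\one_W$, apply the procedure recursively to depth $\lceil1/\eta\rceil$, and round all the
vectors that appear.

Run the ellipsoid method. When it presents a moment matrix $M$, add to the list its diagonal $p$ and, for each $u$ with
$\pi_u>0$, the conditional mean $g^u=\E_M[z_ux]/\pi_u\in[0,1]^V$. Then cut with an inequality that $M$ violates, chosen
among~\eqref{eq:votes}, \eqref{eq:radius}, the inequalities~\eqref{eq:general} for admissible $K$, and
\begin{equation}\label{eq:stuck}
\|x-f\|^2\ge R/8,\qquad \|x-f\|^2-\|x-p\|^2\le\eta R,\qquad
z_u\big(\|x-f\|^2-\|x-g^u\|^2-\eta R\big)\le0 .
\end{equation}
These are quadratic, since a difference of two squared distances is affine in $x$. Suppose that a target has
$\|\one_S-f\|^2\ge R/8$ and is improved by no vector in the final list. Then it satisfies every cut. So if a violated
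inequality always exists, the method certifies in polynomially many steps that there is no such target.

Suppose, then, that $M$ satisfies all these inequalities. The last two in~\eqref{eq:stuck} say that
$\|p-f\|^2\le\eta R$ and $\pi_u\|g^u-f\|^2\le\eta R\pi_u$. By the first,
\begin{equation}\label{eq:bigvar}
\Var(M)=\E_M\big[\|x-f\|^2\big]-\|p-f\|^2\ge R/8-\eta R\ge R/9 .
\end{equation}
Since $g^u_v-p_v=\pm\Sigma_{uv}/\pi_u$, we also get
\begin{equation}\label{eq:rows}
\sum_vd_v\frac{\Sigma_{uv}^2}{\pi_u}=\pi_u\|g^u-p\|^2\le4\eta R\,\pi_u .
\end{equation}
If $\pi_u=0$, then row $u$ of $\Sigma$ is zero and we omit it.

Let $K$ be the matrix from Lemma~\ref{lem:key}. We claim that
\[
M_{uv}K_{uv}^2\le\frac{M_{uv}}{p_up_v}\,\Sigma_{uv}^2
\le\frac{\Sigma_{uv}^2}{\pi_u}+\frac{\Sigma_{uv}^2}{\pi_v}+|\Sigma_{uv}|\,\pi_u\pi_v
\]
whenever $p_up_v>0$. If $u\notin W$, this follows from $M_{uv}\le p_v$ and $p_u=\pi_u$. The case $v\notin W$ is
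symmetric. If $u,v\in W$, the middle expression equals $\Sigma_{uv}^2+\Sigma_{uv}^3/(p_up_v)$, and we use
$\Sigma_{uv}^2\le\Sigma_{uu}\Sigma_{vv}=p_up_v\pi_u\pi_v$.

By~\eqref{eq:rows}, \eqref{eq:radius} and Cauchy--Schwarz, $\sum_vd_v|\Sigma_{uv}|\pi_v\le\sqrt{4\eta R}\sqrt R$ for each
$u$. Summing the claim, we obtain
\[
\sum_{u,v}d_ud_vM_{uv}K_{uv}^2\le(8\eta+2\sqrt\eta)R^2\le4\sqrt\eta\,R^2=\frac{4\ve^2R^2}{r}.
\]
Lemma~\ref{lem:key} and~\eqref{eq:general} now give $c\,\Var(M)\le2\ve R$. So $\Var(M)\le R/100$,
contradicting~\eqref{eq:bigvar}.
\end{proof}

We now combine the two lemmas, guessing the few scales that are not quiet.

\begin{algorithm}
\caption{Listing all cohesive communities}\label{alg:exact}
{\bf Input:} A network and parameters $\alpha,\beta,\rho,r$.
\begin{enumerate}
\item[$\bullet$] For each set $\mathcal R$ of at most $2r/\ve^2$ scales, start with the list $\{\emptyset\}$. For
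$R=N,N/2,\dots$, in decreasing order:
\begin{enumerate}
\item[$\bullet$] if $R\in\mathcal R$, replace each $W$ in the list by the sets from Lemma~\ref{lem:branch};
\item[$\bullet$] otherwise, replace each $W$ by the single set from Lemma~\ref{lem:quiet}.
\end{enumerate}
\item[$\bullet$] Merge the final lists and keep only the $(\rho,r)$-cohesive $(\alpha,\beta)$-communities.
\end{enumerate}
{\bf Output:} The remaining sets.
\end{algorithm}

\begin{theorem}\label{thm:exact}
Fix $0\le\beta<\alpha\le1$ and $0\le\rho<\frac{(\alpha-\beta)^2}{\alpha(1-\beta)}$. For every $r\ge1$, every network has at
most $N^{O(r^3)}$ sets that are $(\rho,r)$-cohesive $(\alpha,\beta)$-communities. Algorithm~\ref{alg:exact} lists all of
them in deterministic time $N^{O(r^3)}$.
\end{theorem}

\begin{proof}
Fix a community $S$. By Lemma~\ref{lem:cohesion}, in one iteration $\mathcal R$ is the set of scales at which $S$ is not
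quiet. Initially $\vol(S\triangle\emptyset)\le N$. By induction, after scale $R$ the list contains a set $W$ with
$\vol(S\triangle W)\le R/2$. At the last scale $R/2<1$, so $W=S$.

There are at most $2N$ choices of $\mathcal R$. For each choice the list grows at $O(r)$ scales, by a factor $N^{O(r^2)}$
each time. The final test takes polynomial time per set: cohesion asks that the rational matrix $A[S]-\rho D_S$ have at
most $r$ positive eigenvalues, which symmetric Gaussian elimination decides exactly.
\end{proof}

\section{A Local Algorithm for Finding Self-determined Communities}

In this section we are given a vertex $s$, and we can read adjacency lists and budgets. A random walk from $s$ will almost
certainly leave a leaky community before it mixes. However, the probability that it stays is only polynomially small, and
this is enough to confine the search.

\begin{theorem}\label{thm:local}
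Fix $\alpha,\beta$ and $\rho<\rho^*$. Given any vertex $s$ and a volume $t$, we can list all $(\rho,1)$-cohesive
$(\alpha,\beta)$-communities that contain $s$ and have volume at most $t$, in deterministic time $t^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume $d_s\le t$. Let $P=(I+D^{-1}A)/2$, $\mu_1=(1+\alpha)/2$ and $\mu_2=(1+\alpha\rho)/2$. Let $\ell=O(\log t)$ be
the least integer with $(\mu_1/\mu_2)^\ell\ge2t$.

Consider a community $S$ as in the statement, with internal walk $Q$ and internal degrees $h_v\ge\max(1,\alpha d_v)$. On
$S\times S$ we have $P\ge(I+\alpha Q)/2$ entrywise. The latter matrix has top eigenvalue $\mu_1$, and its other eigenvalues lie
in $[0,\mu_2]$. Its spectral decomposition gives, for every $v\in S$,
\[
P^\ell(s,v)\ge\mu_1^\ell\,\frac{h_v}{\sum_{u\in S}h_u}-\mu_2^\ell\sqrt{\frac{h_v}{h_s}}
\ge h_v\Big(\frac{\mu_1^\ell}{t}-\mu_2^\ell\Big)\ge\theta d_v,
\qquad\text{where }\ \theta=\frac{\alpha\mu_1^\ell}{2t}=t^{-O(1)} .
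\]
We use the truncated walk of Spielman and Teng~\cite{ST}. Start with unit mass at $s$. Multiply by $P$ a total of $\ell$ times,
and after each step erase every entry smaller than $\theta d_v/(2\ell)$. Each truncated vector has support of volume at most
$2\ell/\theta$. Since $d^TP\le d^T$, the total loss at $v$ is at most $\theta d_v/2$. So the final support $U$ contains $S$.

Apply Theorem~\ref{thm:exact} to the network $A[U]$ with the original budgets. The set $S$ is still a cohesive community there,
and the total volume is $t^{O(1)}$. Test each output in the original network by reading the adjacency lists of its members.
\end{proof}

\section{Communities Above the Threshold}

In this section we show that our thresholds cannot be raised. Weights are given as rational numbers, and are understood to be
scaled to integers. We will use the following form of the Johnson bound. Suppose that $j$ sets have volume $t$ each and pairwise
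intersections of volume at most $\kappa^2t/(2L)$. If a set $T$ of volume at most $Lt$ contains volume $\kappa t$ of each, then
Cauchy--Schwarz on $T$ gives $(j\kappa t)^2\le Lt\,(jt+j^2\kappa^2t/(2L))$. Hence
\begin{equation}\label{eq:johnson}
j\le2L/\kappa^2 .
\end{equation}

We begin with a standard example, the noisy cube. On $[q]^m$, keep each coordinate with probability $\rho$ and resample it
otherwise. Each set $\{x:x_i=b\}$ is $(\rho,1)$-cohesive and has $\alpha=\rho+(1-\rho)/q$. Every vertex lies in $m$ of these
sets, which overlap pairwise in a $1/q$ fraction. If $q\ge2L/\kappa^2$, then by~\eqref{eq:johnson} any choice of $T_u$ serves at
most $2L/\kappa^2$ of them, so some set has only an $O(1/m)$ fraction of good seeds. Thus, for every $\rho$, no guarantee as in
Theorem~\ref{thm:rough} can hold uniformly as $\alpha$ decreases to $\rho$. This example has few communities in total. We now
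build one that has superpolynomially many.

\subsection{A Walk on Low-rank Matrices}

Let $\F=\F_q$. Fix constants $\ell$ and $k$, and let $m$ grow. Let $\Omega$ be the set of families
$\omega=(U_a,V_a)_{a\in\F^\ell}$ with $U_a,V_a\in\F^{m\times k}$. For nonzero $b\in\F^\ell$, a \emph{$b$-move} acts
independently on each coset of the line $\F b$, as follows.
\begin{enumerate}
\item[$\bullet$] For $a\in\F b$, resample $U_a$ and $V_a$ uniformly.
\item[$\bullet$] On any other coset, concatenate the $q$ blocks into matrices $U,V\in\F^{m\times qk}$. Replace them by $Ug$ and
$V(g^{-1})^T$, for a uniformly random $g\in GL_{qk}(\F)$.
\end{enumerate}
The second operation preserves the sum of $U_aV_a^T$ over the coset. The transition matrix $Q_b$ of a $b$-move is symmetric. Let
$Q=\E_b[Q_b]$, with $b$ uniform among nonzero vectors.

\begin{lemma}\label{lem:walk}
For all $q,\ell$ and $0<\ve<1$, if $k$ is large enough then the second eigenvalue of $Q$ is at most $1/q+\ve$ for every $m$.
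\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\psi$ of $\F$. The characters of $\Omega$ are
\[
\chi_{Y,Z}(\omega)=\psi\Big(\sum_a\tr(Y_a^TU_a)+\tr(Z_a^TV_a)\Big).
\]
Let $\sigma=\{a:(Y_a,Z_a)\ne0\}$ be the support of a nontrivial character. If $\sigma$ meets $\F b$, then $Q_b\chi_{Y,Z}=0$.
Otherwise $Q_b\chi_{Y,Z}$ is the average of the characters obtained by replacing the concatenated blocks $(Y,Z)$ on each other
coset by $(Yg^T,Zg^{-1})$. So $Q$ acts on the nontrivial characters by a nonnegative matrix $\widehat Q$ with row sums at most $1$.

If $\sigma$ meets a coset, then some row of $Y$ or $Z$ on that coset is nonzero, and it becomes a uniformly random nonzero vector in
$\F^{qk}$. Each of its $q$ blocks vanishes with probability at most $q^{-k}$. Hence the new support is exactly $\sigma+\F b$, except
with probability at most $q^{\ell-k}$.

Let $B=2/\ve$, and give a character of support $\sigma$ the weight $h=B^{-|\sigma|}$. We obtain
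\[
\frac{\widehat Qh}{h}\le\Pr_b\big[\sigma\cap\F b=\emptyset\ \text{ and }\ \sigma+\F b=\sigma\big]+\frac1B+q^{\ell-k}B^{q^\ell}.
\]
The vectors $b$ with $\sigma+\F b=\sigma$ form a subspace. If it is all of $\F^\ell$, then $\sigma=\F^\ell$ and the probability is
$0$. Otherwise the probability is at most $1/q$. For large $k$ we get $\widehat Qh\le(1/q+\ve)h$, which bounds the spectral radius of
$\widehat Q$.
\end{proof}

Define a graph $G$ on $\Omega\times\F^\ell$ by the following random step from $(\omega,y)$: choose $b$, apply a $b$-move to $\omega$,
and add a uniformly random multiple of $b$ to $y$. The weights are the transition probabilities. They are symmetric, and after scaling
to integers $N=2^{\Theta(m)}$. For $X\in\F^{m\times m}$ let
\[
y_X(\omega)=\sum_a\tr(U_a^TXV_a)\,a,\qquad S_X=\{(\omega,y_X(\omega)):\omega\in\Omega\}.
\]

\begin{lemma}\label{lem:sets}
Each $S_X$ induces the matrix $Q/q$, and each vertex outside $S_X$ sends weight at most $q^{-\ell}$ into it. For $X\ne X'$, the sets
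$S_X$ and $S_{X'}$ share at most a $q^{-\ell}+q^{-k}$ fraction of their vertices.
\end{lemma}

\begin{proof}
The coefficient $\tr(U_a^TXV_a)$ is linear in $U_aV_a^T$. So a $b$-move preserves the sum of the coefficients over each coset other than
$\F b$, and it changes $y_X$ by a multiple of $b$. From $S_X$, the step picks the right multiple with probability $1/q$, whatever the move
was. From $(\omega,y)\notin S_X$, it can reach $S_X$ only if $y-y_X(\omega)\in\F b$. The probability of reaching $S_X$ is therefore
$\frac{q-1}{q^\ell-1}\cdot\frac1q\le q^{-\ell}$.

For nonzero $\zeta\in\F^\ell$ and uniform $\omega$, the quantity $\zeta\cdot y_{X-X'}(\omega)$ is a sum of independent terms. At least $k$ of
them are nonzero multiples of $u^T(X-X')v$ with $u,v$ uniform, and $\psi$ has mean $q^{-\mathrm{rank}(X-X')}\le1/q$ on each of these. Fourier
inversion gives $\Pr[y_{X-X'}=0]\le q^{-\ell}+q^{-k}$.
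\end{proof}

\begin{theorem}\label{thm:count}
Let $q$ be a prime power.
\begin{enumerate}
\item[(1)] For all $\rho>1/q$ and $\beta,\kappa,L>0$ with $\beta<1/q$, there are arbitrarily large graphs with $N^{\Omega(\log N)}$ sets of a
common volume $t$ that are $(\rho,1)$-cohesive $(1/q,\beta)$-communities. Any list of sets of volume at most $Lt$ that captures a $\kappa$
fraction of each of them has size $N^{\Omega(\log N)}$.
\item[(2)] If $\beta>0$ and $(1-\beta)/(\alpha-\beta)=q$, then for every $\rho>\rho^*$ there are arbitrarily large graphs with
$N^{\Omega(\log N)}$ sets that are $(\rho,2)$-cohesive $(\alpha,\beta)$-communities.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), take $\ell$ and then $k$ large. Apply Lemmas~\ref{lem:walk} and~\ref{lem:sets} to the $q^{m^2}$ sets $S_X$, and
use~\eqref{eq:johnson}.

For (2), choose a small rational $\ve\in(0,\beta)$ and take $\ell$ with $q^{-\ell}\le\ve$. Multiply the weights of $G$ by $1-\beta$. Give each
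vertex a loop of weight $\ve$, and an edge of weight $\beta-\ve$ to a new vertex $o$. Give $o$ a loop that carries an $\alpha$ fraction of its
degree. A vertex of $S_X$ sends weight $\beta+(1-\beta)/q=\alpha$ into $S_X\cup\{o\}$, and an outsider sends at most $\beta-\ve+q^{-\ell}\le\beta$.
So $S_X\cup\{o\}$ is an $(\alpha,\beta)$-community. Deleting $o$ from its normalized adjacency matrix leaves $(\ve I+\gamma Q)/\alpha$. By
interlacing and Lemma~\ref{lem:walk}, its third eigenvalue is at most
\[
\frac{\ve+\gamma(1/q+\ve)}{\alpha}\le\rho^*+\frac{2\ve}{\alpha},
\]
which is less than $\rho$ for small $\ve$.
\end{proof}

\subsection{Hardness of Finding One Community}

Finally, we show that the difficulty is not only the length of the list. Recall that $\rho^*$ tends to $1/q$ as $\alpha\to1/q$ and $\beta\to0$.

\begin{theorem}\label{thm:hard}
Let $q$ be a prime power and let $0<\beta<\alpha<1/q<\rho$. Given an $n$-vertex graph $\Gamma$ and $j\ge2$, we can build a network in time
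$2^{O(j)}n^{O(1)}$ such that:
\begin{enumerate}
\item[(1)] if $\Gamma$ has a $j$-clique, the network has a $(\rho,1)$-cohesive $(\alpha,\beta)$-community;
\item[(2)] otherwise it has no $(\alpha,\beta)$-community at all.
\end{enumerate}
Hence a polynomial-time algorithm for finding one such community would find cliques of size $O(\log n)$ in polynomial time, and would imply
$\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

\begin{proof}
Let $m=\max(j,\lceil\log_2n\rceil)$, and name the vertices of $\Gamma$ by distinct vectors in $\F^m$. Take $G$ with $q^{-\ell}\le\beta$ and with $k$
large enough that $Q$ has second eigenvalue at most $\rho$. Raise the budget of each vertex from $1$ to $1/(q\alpha)$.

We can \emph{forbid} a nonempty set $F$ of vertices of $G$ as follows. Add a new vertex, joined to each element of $F$ with weight $w$, and give it the
budget $d=(|F|-\zeta)w/\beta$, where $\zeta=(1-\beta/\alpha)/2$. Then
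\[
(|F|-1)w\le\beta d<|F|w<\alpha d .
\]
So the new vertex belongs to no community, and it violates the condition on outsiders exactly when $F\subseteq S$.

We forbid two kinds of sets. First, we forbid each pair $\{(\omega,y),(\omega,y')\}$ with $y\ne y'$. Second, let $\omega_{ih}\in\Omega$ be a point at which
$U_{e_1}V_{e_1}^T$ is the $(i,h)$ matrix unit and all other blocks are zero. The first coordinate of $y_X(\omega_{ih})$ is then $X_{ih}$. For each
$h<h'\le j$, consider each way to assign labels $y$ to the $2m$ points $\omega_{ih}$ and $\omega_{ih'}$, for $1\le i\le m$. The first coordinates of the labels
spell two vectors in $\F^m$. Unless these name adjacent vertices of $\Gamma$, we forbid the corresponding set of $2m$ vertices. There are $2^{O(m)}$ forbidden
sets in all, so some $w=2^{-O(m)}$ keeps every vertex within its budget.

If the first $j$ columns of $X$ name a clique, then $S_X$ contains no forbidden set. By Lemma~\ref{lem:sets} it is a $(\rho,1)$-cohesive community.

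Conversely, let $S$ be a community. It contains at most one vertex $(\omega,y)$ for each $\omega$. The weight between $(\omega,y)$ and $(\omega',y')$ is at most
$Q(\omega,\omega')/q$, and each member needs total weight $1/q$ from $S$. So if $\omega$ has a label in $S$, then so does every $\omega'$ with
$Q(\omega,\omega')>0$. The walk $Q$ is connected, so every point has exactly one label. The labels of the points $\omega_{ih}$ then spell $j$ pairwise adjacent
vertices of $\Gamma$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABS} S. Arora, B. Barak, and D. Steurer. Subexponential algorithms for unique games and related problems. In \emph{FOCS}, 2010.
\bibitem{AGSS} S. Arora, R. Ge, S. Sachdeva, and G. Schoenebeck. Finding overlapping communities in social networks: toward a rigorous approach. In \emph{EC}, 2012.
\bibitem{AKKSTV} S. Arora, S. Khot, A. Kolla, D. Steurer, M. Tulsiani, and N. Vishnoi. Unique games on expanding constraint graphs are easy. In \emph{STOC}, 2008.
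\bibitem{BBKSS} M. Bafna, B. Barak, P. Kothari, T. Schramm, and D. Steurer. Playing unique games on certified small-set expanders. In \emph{STOC}, 2021.
\bibitem{BBBCT} M.-F. Balcan, C. Borgs, M. Braverman, J. Chayes, and S.-H. Teng. Finding endogenously formed communities. In \emph{SODA}, 2013. arXiv:1201.4899.
\bibitem{BKS} B. Barak, P. Kothari, and D. Steurer. Small-set expansion in shortcode graph and the 2-to-2 conjecture. In \emph{ITCS}, 2019.
\bibitem{BRS} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \emph{FOCS}, 2011.
\bibitem{FGM} B. Fain, A. Goel, and K. Munagala. The core of the participatory budgeting problem. In \emph{WINE}, 2016.
\bibitem{GL} S. Ghoshal and A. Louis. Approximating CSPs with outliers. arXiv:2205.11328, 2022.
\bibitem{Gol} L. Golowich. From Grassmannian to simplicial high-dimensional expanders. In \emph{FOCS}, 2023.
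\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KMM} A. Kolla, K. Makarychev, and Y. Makarychev. How to play unique games against a semi-random adversary. In \emph{FOCS}, 2011.
\bibitem{MMV} K. Makarychev, Y. Makarychev, and A. Vijayaraghavan. Approximation algorithms for semi-random partitioning problems. In \emph{STOC}, 2012.
\bibitem{MSST} N. Mishra, R. Schreiber, I. Stanton, and R. Tarjan. Clustering social networks. In \emph{WAW}, 2007.
\bibitem{OZ} L. Orecchia and Z. A. Zhu. Flow-based algorithms for local graph clustering. In \emph{SODA}, 2014.
\bibitem{OR} S. Oveis Gharan and A. Rezaei. Approximation algorithms for finding maximum induced expanders. In \emph{SODA}, 2017.
\bibitem{Rub} A. Rubinstein. Detecting communities is hard, and counting them is even harder. In \emph{ITCS}, 2017.
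\bibitem{ST} D. Spielman and S.-H. Teng. A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning. \emph{SIAM J. Comput.}, 42(1), 2013.
\bibitem{ZLM} Z. A. Zhu, S. Lattanzi, and V. Mirrokni. Local graph clustering beyond Cheeger's inequality. arXiv:1304.8132. Preliminary version in \emph{ICML}, 2013.
\end{thebibliography}

\appendix
\section{Additional Proofs}\label{app}

We give here the details of our uses of the ellipsoid method~\cite{GLS}. In dimension $N^{O(1)}$, given a cut at each query point, the method shrinks an
ellipsoid containing the uncut part of $[-1,1]^{N^{O(1)}}$ to volume below any $v>0$. It takes time polynomial in $N$, $\log(1/v)$ and the length of the cuts.
Positive semidefiniteness of a rational matrix can be tested exactly, with a separating hyperplane if the test fails.

\subsection{Solving the Embedding Program}

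The feasible region of~\eqref{eq:nash} contains a ball of radius $N^{-O(1)}$ around $(I+\one\one^T)/(4N)$. On this ball $\Phi\ge-N^{O(1)}$, and $\Phi\le0$ on the
whole region. By concavity, shrinking the ball toward an optimum by a factor $\xi N^{-O(1)}$ gives a ball of points that are all within $\xi/2$ of optimal. Cut
infeasible queries by a violated constraint (including $C_{uv}>0$ on edges), and feasible queries by the gradient of $\Phi$. The small ball must eventually be cut, and
this can happen only at a feasible query within $\xi/2$ of optimal. We return the best feasible query, evaluating $\Phi$ to accuracy $\xi/4$.

\subsection{Precision in Lemmas~\ref{lem:quiet} and~\ref{lem:branch}}

We may assume $r\le N$. Let $\xi=(\ve/N)^{c_0}$ for a sufficiently large absolute constant $c_0$. Say that $M$ \emph{nearly satisfies} $F\ge0$ if $\E_M[F]\ge-\xi$. All
inequalities in the two proofs have coefficients at most $(N/\ve)^{O(1)}$. Membership in the set $\mathcal P$ of moment matrices is always enforced exactly, using that
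$\Sigma\succeq0$ is equivalent to $\left(\begin{smallmatrix}1&p^T\\p&M\end{smallmatrix}\right)\succeq0$.

\smallskip
\noindent{\bf Separation~}
Only~\eqref{eq:general} and~\eqref{eq:quiet} are infinite families. For fixed $M\in\mathcal P$ we have $M_{uv}\ge0$, so the amount by which $M$ violates either one is a
concave function of $K$. We can maximize it over admissible matrices to within $\xi/2$ in polynomial time. So we can either certify that $M$ nearly satisfies all the
inequalities, or return one that it violates by at least $\xi/2$.

\smallskip
\noindent{\bf Termination~}
The set $\mathcal P$ contains a ball of radius $N^{-O(1)}$ around the moment matrix of a uniformly random subset of $V$. Suppose that $\one_S$ satisfies all returned
inequalities. For a suitable $\zeta=\xi(\ve/N)^{O(1)}$, no point of $(1-\zeta)\one_S\one_S^T+\zeta\mathcal P$ violates any of them by more than $\xi/4$. This set is
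therefore never cut, and it has volume at least $2^{-N^{O(1)}}$. So after polynomially many steps we have either found an $M$ that nearly satisfies everything, or shown
that there is no such $S$.

\smallskip
\noindent{\bf Errors~}
If $M$ only nearly satisfies~\eqref{eq:votes}, then the slacks in Lemma~\ref{lem:key} are at least $-\xi$. Their coefficients are nonnegative and bounded, so the
conclusion holds up to $O(N\xi)$. In Lemma~\ref{lem:quiet} we take $\mathcal Q$ to be the set of nearly satisfying matrices, which is still convex. In
Lemma~\ref{lem:branch}, inequality~\eqref{eq:rows} holds up to $O(\xi)$, and it is never divided by $\pi_u$ afterwards. All other steps add inequalities with coefficients
at most $(N/\ve)^{O(1)}$ or take one square root. The total error in each proof is thus at most $(N/\ve)^{O(1)}\sqrt\xi$. Since $R\ge1$, for large $c_0$ this is smaller
than the gaps between $0.12R$ and $R/8$, and between $R/100$ and $R/9$, on which the two proofs end.

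\end{document}
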